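\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\db}{\overline{\partial}}
\newcommand{\idd}{i\partial\overline{\partial}}
\newcommand{\ip}[2]{\langle\!\langle #1,#2\rangle\!\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}
\title[Vanishing theorems without global regularization]
{Nakano--Nadel and Bogomolov--Sommese type vanishing without global regularization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Watanabe's vanishing theorems for singular Hermitian metrics twisted by (dual) $m$-positive vector bundles on weakly pseudoconvex K\"ahler manifolds. The metric is smoothed only inside coordinate balls, and the smoothings are never glued. Instead, we sum a twisted Bochner--Kodaira inequality over a partition of unity. One argument covers $(n,q)$-forms and $(p,n)$-forms, and both line bundles and Griffiths semi-positive vector bundles.
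\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In what follows, $X$ denotes a complex manifold of dimension $n$. Given a singular Hermitian metric $h$ on a holomorphic vector bundle $E$, the holomorphic sections $s$ with $|s|_h^2\in L^1_{\loc}$ form the $L^2$-subsheaf $\mathscr{E}(h)\subset\mathcal{O}(E)$. In rank one it equals $\mathcal{O}(E)\otimes\mathscr{I}(h)$, where $\mathscr{I}(h)$ is the multiplier ideal sheaf.

For a line bundle $(L,h)$ on a projective manifold whose curvature current dominates a K\"ahler form, two vanishing theorems are known:
\begin{align*}
H^q(X,K_X\otimes L\otimes\mathscr{I}(h))&=0\quad(q>0)&&\text{(Nadel, Demailly \cite{Nad90,Dem93})},\\
H^n(X,\Omega^p_X\otimes L\otimes\mathscr{I}(h))&=0\quad(p>0)&&\text{(Watanabe \cite{Wat23})}.
\end{align*}
Watanabe \cite{Wat25} extended both by allowing a (dual) $m$-positive twist and singular metrics of higher rank. The purpose of this article is to prove his theorems by a simpler method.

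We call $X$ \emph{weakly pseudoconvex} if it carries a smooth plurisubharmonic function $\psi$ such that $\{\psi\le t\}$ is compact for every $t\in\mathbb{R}$. Compact manifolds are included. A bounded exhaustion $\psi<M$ gives the same notion, since it can be replaced by $-\log(M-\psi)$. The positivity notions below are recalled in Definitions \ref{def:smooth} and \ref{def:sing}.

\begin{theorem}\label{thm:nq}
Let $X$ be a weakly pseudoconvex K\"ahler manifold. Let $(L,h_L)$ be a singular semi-positive line bundle, $(E,h)$ a vector bundle with a Griffiths semi-positive singular Hermitian metric, and $F$ a holomorphic vector bundle of rank $r$. Put
\[
\mathscr{F}=\mathcal{O}(F)\otimes\mathscr{E}(h_L\otimes h\otimes\det h).
\]
Then $H^q(X,K_X\otimes\mathscr{F})=0$ for $q\ge1$ in each of the following cases.
\begin{itemize}
\item[$(a)$] $h_L$ is singular positive, $F$ is $m$-semi-positive and $m\ge\min\{n-q+1,r\}$.
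\item[$(b)$] $F$ is $m$-positive and $m\ge\min\{n-q+1,r\}$.
\item[$(c)$] $F$ is a $k$-positive line bundle and $q\ge k$.
\end{itemize}
\end{theorem}

The counterpart for $(p,n)$-forms reads as follows.

\begin{theorem}\label{thm:pn}
With $X,L,E,F$ and $\mathscr{F}$ as above, $H^n(X,\Omega_X^p\otimes\mathscr{F})=0$ for $p\ge1$ in each of the following cases.
\begin{itemize}
\item[$(a)$] $h_L$ is singular positive, $F$ is dual $m$-semi-positive and $m\ge\min\{n-p+1,r\}$.
\item[$(b)$] $F$ is dual $m$-positive and $m\ge\min\{n-p+1,r\}$.
\item[$(c)$] $F$ is a $k$-positive line bundle and $p\ge k$.
\end{itemize}
\end{theorem}

In the cases $(b)$ the K\"ahler assumption is automatic, because $\det F$ is positive. If $(E,h)$ is the trivial line bundle, then $\mathscr{F}=\mathcal{O}(F\otimes L)\otimes\mathscr{I}(h_L)$, and we obtain Theorems 1.1--1.4 of \cite{Wat25} (we use the numbering of the arXiv version). If $(L,h_L)$ is trivial, we obtain Theorems 1.6 and 1.7 of that paper. There, case $(c)$ requires a positive line bundle on $X$; here a K\"ahler metric suffices. The singular Demailly--Skoda theorem \cite[Theorem 1.5]{Wat25} comes out along the way.

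\begin{theorem}\label{thm:DS}
On any complex manifold, $h\otimes\det h$ is dual Nakano semi-positive whenever $h$ is a Griffiths semi-positive singular Hermitian metric.
\end{theorem}

We do not revisit the applications to nef line bundles and Fujita's conjecture in \cite{Wat25}, or its supplementary theorems for Nakano and dual Nakano positive singular metrics.

The earlier proofs known to us approximate the singular metric globally. For line bundles on K\"ahler manifolds, this approach goes back to Demailly \cite[Th\'eor\`eme 5.1]{Dem82}. In \cite{MZ20,Wat25} one applies the regularization theorem of \cite{Dem94}, puts complete metrics on complements of analytic sets, compensates for the loss of positivity, extends solutions across the analytic sets, and takes several weak limits. In higher rank, one either passes to a Stein Zariski open set \cite{Ina22,Wat25} or assumes that a global approximation exists \cite{IM24}. Such approximations were recently constructed in \cite{Wat26}.

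None of these steps is needed here. Our proof rests on two facts.
\begin{enumerate}
\item For $\db$-closed forms there is a Bochner--Kodaira inequality with a cut-off function $\chi$ in which every term is \emph{linear} in $\chi$ (Proposition \ref{prop:twist}). It can therefore be summed over a partition of unity with no loss.
\item If $\chi$ is supported in a coordinate ball, this inequality passes from the local convolutions of the metric to the singular metric itself, by one orthogonal projection (Lemma \ref{lem:proj}).
\end{enumerate}
Convolution in a ball loses no positivity, so there is no curvature error to control. We quote only textbook material: the K\"ahler identities, standard curvature formulas, Friedrichs' lemma, and basic facts on plurisubharmonic functions, Hilbert spaces and fine sheaves. No $L^2$ existence theorem is quoted.

The ingredients have precedents. The inequality in (1) is a form of the twisted identities of Siu \cite{Siu82} and Ohsawa--Takegoshi \cite{OT87}. The convolution of dual metrics is due to Berndtsson--P\u{a}un \cite{BP08} (see also \cite{Rau15}). Lemma \ref{lem:proj} is a variant of monotone convergence for quadratic forms \cite{Sim78}, and related convergence statements appear in \cite[Section 3]{IM24} and \cite[Lemma 7.2]{Wat26}. Closest to (2) is the work of Chen--Shao--Wang--Zhou on cohomology growth \cite[Proposition 3.1 and Lemma A.1]{CSWZ26}. They obtain a local Siu type inequality for plurisubharmonic weights by approximating $u$, $\db u$ and $\db^*u$ simultaneously. Our contribution is to sum such local inequalities, in any bidegree and any rank, and so remove global regularization from the proof.

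\section{Smooth Hermitian metrics and curvature operators}

This section contains the linear algebra of the proof and its one integration by parts.

Let $\omega$ be a Hermitian metric on $X$ and $\Lambda$ the adjoint of $\omega\wedge\bullet$. Let $(E,h)$ be a smooth Hermitian holomorphic vector bundle of rank $r$, with Chern connection $D'+\db$. In orthonormal bases at a point, write
\[
i\Theta_h=i\sum c_{jk\lambda\mu}\,dz_j\wedge d\overline z_k\otimes e_\lambda^*\otimes e_\mu .
\]
For an $n\times r$ matrix $t$, viewed as an element of $T_X\otimes E$, put
\[
\theta_h(t)=\sum c_{jk\lambda\mu}t_{j\lambda}\overline t_{k\mu},\qquad
\theta'_h(t)=\sum c_{jk\lambda\mu}t_{k\lambda}\overline t_{j\mu}=-\theta_{h^*}(\overline t).
\]

\begin{definition}[cf.\ {\cite[Chapter VII]{Dem12}, \cite{Wat25}}]\label{def:smooth}
Let $m\ge1$.
\begin{itemize}
\item $h$ is \emph{$m$-positive} if $\theta_h(t)>0$ for all $t\ne0$ of rank $\le m$. It is \emph{dual $m$-positive} if the same holds for $\theta'_h$. Semi-positivity is defined with $\ge$.
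\item \emph{Griffiths} positivity is the case $m=1$. \emph{(Dual) Nakano} positivity is the case with no restriction on the rank.
\item A metric on a line bundle is \emph{$k$-positive} if its curvature is semi-positive, with at least $n-k+1$ positive eigenvalues at each point.
\end{itemize}
A bundle has one of these properties if some smooth metric on it does.
\end{definition}

We write $A^{p,q}_{h,\omega}$ for the operator $[i\Theta_h,\Lambda]$ on $E$-valued $(p,q)$-forms.

\begin{lemma}\label{lem:alg}
Let $1\le s\le n$.
\begin{itemize}
\item[$(a)$] Let $m\ge\min\{n-s+1,r\}$. If $h$ is $m$-positive, then $A^{n,s}_{h,\omega}>0$. If $h$ is dual $m$-positive, then $A^{s,n}_{h,\omega}>0$. Semi-positivity gives the same with $\ge$.
\item[$(b)$] If $r=1$ and $i\Theta_h$ has eigenvalues $\gamma_1\le\dots\le\gamma_n$, then $A^{n,s}_{h,\omega}$ and $A^{s,n}_{h,\omega}$ are at least $\gamma_1+\dots+\gamma_s$.
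\item[$(c)$] If $A^{p,q}_{h_1,\omega}\ge a_1$ and $A^{p,q}_{h_2,\omega}\ge a_2$, then $A^{p,q}_{h_1\otimes h_2,\omega}\ge a_1+a_2$.
\end{itemize}
\end{lemma}

\begin{proof}
A form $u$ of type $(n,s)$ or $(s,n)$ has coefficients $u_{J,\lambda}$, alternating in a multi-index $J$ of length $s$. For $|S|=s-1$, let $u^S$ be the matrix $(u_{jS,\lambda})_{j,\lambda}$. In these bidegrees the standard formula for $[i\Theta_h,\Lambda]$ (see \cite[Chapter VII, \S7]{Dem12}) reads
\[
\langle A^{n,s}_{h,\omega}u,u\rangle=\sum_S\theta_h(u^S),\qquad
\langle A^{s,n}_{h,\omega}u,u\rangle=\sum_S\theta'_h(u^S).
\]
The rows $j\in S$ of $u^S$ vanish, so $u^S$ has rank at most $\min\{n-s+1,r\}$. This gives $(a)$. If $r=1$ and $i\Theta_h$ is diagonal, both sums equal $\sum_J(\sum_{j\in J}\gamma_j)|u_J|^2$, which gives $(b)$. Part $(c)$ follows from $\Theta_{h_1\otimes h_2}=\Theta_{h_1}\otimes\mathrm{id}+\mathrm{id}\otimes\Theta_{h_2}$.
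\end{proof}

\begin{lemma}[cf.\ \cite{DS80,LSY13}]\label{lem:DS}
If $h$ is smooth and Griffiths semi-positive, then $h\otimes\det h$ is Nakano semi-positive and dual Nakano semi-positive.
\end{lemma}

\begin{proof}
For $\zeta\in\mathbb{C}^r$, the matrix $\gamma_{jk}(\zeta)=\sum c_{jkab}\zeta_a\overline\zeta_b$ is semi-positive. The standard Gaussian average on $\mathbb{C}^r$ satisfies $\mathbb{E}[\zeta_a\overline\zeta_b\overline\zeta_\lambda\zeta_\mu]=\delta_{a\lambda}\delta_{b\mu}+\delta_{ab}\delta_{\lambda\mu}$. Hence the curvature coefficients of $h\otimes\det h$ are
\[
c_{jk\lambda\mu}+\delta_{\lambda\mu}\sum_a c_{jkaa}=\mathbb{E}\bigl[\gamma_{jk}(\zeta)\overline\zeta_\lambda\zeta_\mu\bigr].
\]
With $\xi_j=\sum_\lambda t_{j\lambda}\overline\zeta_\lambda$, the values $\theta(t)$ and $\theta'(t)$ for this metric are $\mathbb{E}\sum\gamma_{jk}\xi_j\overline\xi_k$ and $\mathbb{E}\sum\gamma_{jk}\xi_k\overline\xi_j$. Both are non-negative.
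\end{proof}

We also recall that, for a smooth metric $g$ and holomorphic sections $u_1,\dots,u_n$,
\begin{equation}\label{eq:hess}
\sum_{j,k}\frac{\partial^2\langle u_j,u_k\rangle_g}{\partial z_j\partial\overline z_k}
=\Bigl|\sum_jD'_{\partial/\partial z_j}u_j\Bigr|_g^2-\theta_g\Bigl(\sum_j\frac{\partial}{\partial z_j}\otimes u_j\Bigr).
\end{equation}

Now let $(V,H)$ be a Hermitian holomorphic vector bundle. Integrals are taken against $dV_\omega$, and $\ip{\cdot}{\cdot}_H$ is the $L^2$ inner product. Let $\chi$ be a real test function, and put $b=\partial\chi\wedge\bullet$ and $\tau=\idd\chi\wedge\bullet$. For $V$-valued forms $\alpha$ and $\beta$ of types $(p,q)$ and $(p,q-1)$, define
\[
R_H(\chi;\alpha,\beta)=\re\ip{2ib\Lambda\alpha}{\beta}_H+\re\ip{(\tau\Lambda+\Lambda\tau)\alpha}{\alpha}_H .
\]
This expression is linear in $\chi$ and involves only $d\chi$ and $\partial\db\chi$. It contains no derivative of $H$, $\alpha$ or $\beta$, so it also makes sense for measurable metrics.

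\begin{proposition}\label{prop:twist}
Let $\omega$ be K\"ahler, and let $U$ be a coordinate ball over which $V$ is trivial and $H$ is smooth. Let $\alpha,\beta\in L^2_{\loc}(U)$ satisfy $\db\alpha=0$ and $\db^*\alpha=\beta$ as distributions, where $\db^*$ is the formal adjoint for $H$. Then, for $0\le\chi\in C_c^\infty(U)$,
\[
\int\chi\langle A^{p,q}_{H,\omega}\alpha,\alpha\rangle_H\le\int\chi|\beta|^2_H+R_H(\chi;\alpha,\beta).
\]
\end{proposition}

\begin{proof}
Friedrichs' lemma \cite[Chapter VIII, \S3]{Dem12} states that if $P$ is a first order operator with smooth coefficients and $v,Pv\in L^2_{\loc}$, then the mollifications $v_\varepsilon$ satisfy $Pv_\varepsilon\to Pv$ in $L^2_{\loc}$. Mollification in a holomorphic frame commutes with $\db$. So we may assume that $\alpha$ is smooth.

We use the K\"ahler and Bochner--Kodaira--Nakano identities \cite[Chapter VII, \S1]{Dem12}:
\[
\db^*=-i[\Lambda,D'],\qquad D'^*=i[\Lambda,\db],\qquad [i\Theta_H,\Lambda]=\Delta''-\Delta'.
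\]
Apply the last one to $\alpha$ and pair with $\chi\alpha$. We have
\begin{gather*}
\db^*(\chi\alpha)=\chi\beta+i(b\Lambda-\Lambda b)\alpha,\\
D'(\chi\alpha)=\chi D'\alpha+b\alpha,\qquad D'^*(\chi\alpha)=\chi D'^*\alpha-b^*\alpha .
\end{gather*}
Taking real parts and discarding $-\int\chi(|D'\alpha|^2+|D'^*\alpha|^2)$, we get
\[
\int\chi\langle A^{p,q}_{H,\omega}\alpha,\alpha\rangle\le\int\chi|\beta|^2
+\re\ip{i(b\Lambda-\Lambda b)\alpha}{\beta}+\re\ip{(bD'^*-D'^*b)\alpha}{\alpha}.
\]
Since $\db b+b\db=i\tau$ and $\db\alpha=0$,
\begin{align*}
bD'^*\alpha&=-ib\db\Lambda\alpha=\tau\Lambda\alpha+\db(ib\Lambda\alpha),\\
-D'^*b\alpha&=-i\Lambda\db b\alpha+i\db\Lambda b\alpha=\Lambda\tau\alpha+\db(i\Lambda b\alpha).
\end{align*}
Therefore
\[
\ip{(bD'^*-D'^*b)\alpha}{\alpha}=\ip{(\tau\Lambda+\Lambda\tau)\alpha}{\alpha}+\ip{i(b\Lambda+\Lambda b)\alpha}{\beta},
\]
and substituting this proves the inequality.
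\end{proof}

\section{Singular Hermitian metrics and local smoothing}

In this section, the hypotheses of Theorems \ref{thm:nq} and \ref{thm:pn} are reduced to a single local condition.

\subsection{Notions of positivity}

A \emph{singular Hermitian metric} is a measurable field of Hermitian forms that is finite and positive definite almost everywhere.

\begin{definition}[cf.\ \cite{BP08,Rau15,Wat25}]\label{def:sing}
Let $h_L$ and $h$ be singular Hermitian metrics on a line bundle $L$ and a vector bundle $E$.
\begin{itemize}
\item $h_L$ is \emph{singular semi-positive} if locally $h_L=e^{-\varphi}$ a.e.\ with $\varphi$ plurisubharmonic. It is \emph{singular positive} if, moreover, locally $\varphi-\varepsilon|z|^2$ is plurisubharmonic for some $\varepsilon>0$.
\item $h$ is \emph{Griffiths semi-positive} if $|u|_{h^*}$ is plurisubharmonic for every local holomorphic section $u$ of $E^*$.
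\item $h$ is \emph{dual Nakano semi-positive} if, for $g=h^*$, the left side of \eqref{eq:hess} is a positive distribution for all local holomorphic sections $u_1,\dots,u_n$ of $E^*$.
\end{itemize}
\end{definition}

\begin{definition}\label{def:local}
Let $H$ be a singular Hermitian metric and $c$ a continuous function on $X$. We write $A^{p,q}_{H,\omega}\ge c$ if each point has a neighborhood on which $H$ is a.e.\ the limit of an increasing sequence of smooth metrics $H_\nu$ with $A^{p,q}_{H_\nu,\omega}\ge c$.
\end{definition}

The sequences on different neighborhoods need not be related in any way. Note that such an $H$ is locally bounded below by a smooth metric.

\subsection{Approximation in a coordinate ball}

\begin{lemma}[cf.\ {\cite[Proposition 3.1]{BP08}}]\label{lem:conv}
Near any point, a Griffiths semi-positive singular Hermitian metric $h$ is a.e.\ the increasing limit of smooth Griffiths semi-positive metrics $h_\nu$.
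\end{lemma}

\begin{proof}
Work in a holomorphic frame. Let $\rho_\nu\ge0$ be a standard radial mollifier supported in the ball of radius $1/\nu$. Put $g=h^*$, whose entries are locally bounded by polarization, and put $g_\nu=g*\rho_\nu$ on a smaller ball.

For a constant vector $u$, the function $|u|^2_g$ is plurisubharmonic, so $|u|^2_{g_\nu}=|u|^2_g*\rho_\nu$ decreases to $|u|^2_g$. Thus the $g_\nu$ are smooth positive definite metrics, and $h_\nu=g_\nu^*$ increases to $h$ a.e.

For a holomorphic section $u$, the function
\[
|u|^2_{g_\nu}(z)=\int|u(z)|^2_{g(z-w)}\rho_\nu(w)\,dV(w)
\]
is an average of plurisubharmonic functions, hence plurisubharmonic. At a given point $x$, prescribe $u(x)$ and arrange that $D'u(x)=0$. Then \eqref{eq:hess} with $u_j=\xi_ju$ gives $\theta_{g_\nu}(\xi\otimes u(x))\le0$. So $h_\nu$ is Griffiths semi-positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:DS}]
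By Lemma \ref{lem:DS}, the left side of \eqref{eq:hess} is non-negative for the metrics $g_\nu\otimes\det g_\nu$. These decrease to $h^*\otimes\det h^*$, so they converge in $L^1_{\loc}$. The inequality passes to the limit in the sense of distributions.
\end{proof}

In the situation of Theorem \ref{thm:nq} or \ref{thm:pn}, let $h_F$ be a smooth metric on $F$ with the assumed positivity, and put
\begin{equation}\label{eq:VH}
V=F\otimes L\otimes E\otimes\det E,\qquad H=h_F\otimes h_L\otimes h\otimes\det h .
\end{equation}
By an \emph{admissible bidegree} we mean $(n,q)$ with $q\le n$ as in Theorem \ref{thm:nq}, or $(p,n)$ with $p\le n$ as in Theorem \ref{thm:pn}.

\begin{proposition}\label{prop:lower}
Let $H$ be as in \eqref{eq:VH} and let $(p,q)$ be admissible. For every Hermitian metric $\omega$, there is a continuous function $c>0$ with $A^{p,q}_{H,\omega}\ge c$.
\end{proposition}

\begin{proof}
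Near a given point, write $h_L=e^{-\varphi}$ and take $h_\nu$ from Lemma \ref{lem:conv}. The smooth metrics
\[
H_\nu=h_F\otimes e^{-\varphi*\rho_\nu}\otimes(h_\nu\otimes\det h_\nu)
\]
increase to $H$ a.e. By Lemmas \ref{lem:alg} and \ref{lem:DS}, each of the three factors has a semi-positive curvature operator in bidegree $(p,q)$.

On a smaller neighborhood, one of these operators is bounded below by a positive constant independent of $\nu$. In case $(a)$ it is the second, because $\idd(\varphi*\rho_\nu)\ge\varepsilon\,\idd|z|^2$. In cases $(b)$ and $(c)$ it is the first. By Lemma \ref{lem:alg}$(c)$, $X$ is therefore covered by open sets $U_j$ on which the approximants satisfy $A^{p,q}_{H_\nu,\omega}\ge c_j$, with constants $c_j>0$.

Take a locally finite partition of unity $(\chi_j)$ subordinate to this cover, and set $c=\frac12\sum c_j\chi_j$. Every point lies in some $U_j$ with $c<c_j$ near that point.
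\end{proof}

\section{$L^2$-estimates from local approximations}

Let $V$ be any holomorphic vector bundle on $(X,\omega)$, and fix $(p,q)$ with $q\ge1$. Let $H$ be a singular Hermitian metric on $V$ that is locally bounded below by a smooth metric. The Hilbert spaces $L^2_{p,\bullet}(H)$ of $V$-valued forms on $X$ embed continuously in $L^2_{\loc}$. Hence the graph
\[
G(H)=\{(v,\db v)\mid v\in L^2_{p,q-1}(H),\ \db v\in L^2_{p,q}(H)\}
\]
is closed in $L^2_{p,q-1}(H)\oplus L^2_{p,q}(H)$, where $\db$ is taken in the sense of distributions.

\begin{definition}
We call $(\alpha,\beta)\in L^2_{p,q}(H)\oplus L^2_{p,q-1}(H)$ an \emph{adjoint pair} for $H$ if $\db\alpha=0$ and $(-\beta,\alpha)\perp G(H)$.
\end{definition}

On an open set where $H$ is smooth, testing against compactly supported forms shows that an adjoint pair satisfies $\db^*\alpha=\beta$. Using pairs spares us from checking that $\db$ is densely defined.

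\subsection{The a priori inequality}

\begin{lemma}\label{lem:proj}
Let $H_\nu$ be singular Hermitian metrics on $V$ that increase to $H$ a.e., with $H_1$ locally bounded below by a smooth metric. For every adjoint pair $(\alpha,\beta)$ for $H$, there are adjoint pairs $(\alpha_\nu,\beta_\nu)$ for $H_\nu$ such that
\[
\|\alpha_\nu-\alpha\|_{H_\nu}+\|\beta_\nu-\beta\|_{H_\nu}\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Write $\|\cdot\|_\nu$ and $\|\cdot\|$ for the norms of pairs with respect to $H_\nu$ and $H$. Put $x=(-\beta,\alpha)$, and let $y_\nu=(v_\nu,\db v_\nu)$ be the $H_\nu$-orthogonal projection of $x$ onto $G(H_\nu)$. Then $(\alpha_\nu,\beta_\nu)=(\alpha-\db v_\nu,\beta+v_\nu)$ is an adjoint pair for $H_\nu$. We must show that $\|y_\nu\|_\nu\to0$.

Let $d_\nu=\|x-y_\nu\|_\nu\le\|x\|$. For $\nu\ge\mu$ we have $y_\nu\in G(H_\mu)$, so Pythagoras' theorem gives
\[
d_\mu^2+\|y_\nu-y_\mu\|^2_\mu=\|x-y_\nu\|^2_\mu\le d_\nu^2 .
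\]
Thus $d_\nu$ increases to a limit $d$, and $(y_\nu)_{\nu\ge\lambda}$ is a Cauchy sequence in $G(H_\lambda)$ for each $\lambda$. Its limit $y$ does not depend on $\lambda$ and satisfies $\|x-y\|_\lambda\le d$.

By monotone convergence, $\|x-y\|\le d$, and so $y\in G(H)$. Since $x\perp G(H)$, we get $\|x\|\le\|x-y\|\le d$. Hence
\[
\|y_\nu\|_\nu^2=\|x\|_\nu^2-d_\nu^2\le d^2-d_\nu^2\longrightarrow0. \qedhere
\]
\end{proof}

We call a K\"ahler metric $\omega$ \emph{adapted} if there is a smooth function $\psi$ with compact sublevel sets such that $|d\psi|_\omega$ and $|\partial\db\psi|_\omega$ are bounded.

\begin{proposition}\label{prop:apriori}
Let $\omega$ be adapted and $A^{p,q}_{H,\omega}\ge c>0$. Then every adjoint pair for $H$ satisfies
\[
\int_Xc|\alpha|^2_H\le\|\beta\|^2_H .
\]
\end{proposition}

\begin{proof}
We claim that, for every $0\le\chi\in C_c^\infty(X)$,
\begin{equation}\label{eq:key}
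\int\chi c|\alpha|_H^2\le\int\chi|\beta|_H^2+R_H(\chi;\alpha,\beta).
\end{equation}
Both sides are linear in $\chi$. By a partition of unity, we may therefore assume that $\chi$ is supported in a coordinate ball $U$ such that $V$ is trivial near $\overline U$ and approximants $H_\nu$ as in Definition \ref{def:local} exist near $\overline U$.

Redefine $H_\nu$ to be $H$ outside $U$. This gives measurable metrics on all of $X$ that increase to $H$, so Lemma \ref{lem:proj} provides adjoint pairs $(\alpha_\nu,\beta_\nu)$. Since $H_\nu$ is smooth on $U$, Proposition \ref{prop:twist} gives
\[
\int\chi c|\alpha_\nu|_{H_\nu}^2\le\int\chi|\beta_\nu|_{H_\nu}^2+R_{H_\nu}(\chi;\alpha_\nu,\beta_\nu).
\]
Each term here is the real part of some $\ip{Ts_\nu}{t_\nu}_{H_\nu}$ with $s,t\in\{\alpha,\beta\}$. The operator $T$ is a fixed bounded pointwise operator on scalar forms, tensored with $\mathrm{id}_V$, so its norm does not depend on the metric on $V$. By Lemma \ref{lem:proj},
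\[
\ip{Ts_\nu}{t_\nu}_{H_\nu}=\ip{Ts}{t}_{H_\nu}+o(1).
\]
The right side tends to $\ip{Ts}{t}_H$ by dominated convergence, because $|\langle Ts,t\rangle_{H_\nu}|\le|Ts|_H|t|_H$. This proves \eqref{eq:key}.

Finally, take $\chi=\eta(\psi/\ell)$, where $\eta:\mathbb{R}\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and equal to $0$ on $[2,\infty)$. Then $d\chi$ and $\partial\db\chi$ are uniformly $O(1/\ell)$, so $R_H(\chi;\alpha,\beta)\to0$ as $\ell\to\infty$. Fatou's lemma completes the proof.
\end{proof}

\subsection{Solving the $\db$-equation}

The next step is H\"ormander's duality argument \cite{Hor65}.

\begin{theorem}\label{thm:L2}
Let $\omega$ be an adapted K\"ahler metric and $A^{p,q}_{H,\omega}\ge c>0$. Let $f\in L^2_{p,q}(H)$ be $\db$-closed, with $M=\int_Xc^{-1}|f|^2_H<\infty$. Then $f=\db u$ for some $u$ with $\|u\|_H^2\le M$.
\end{theorem}

\begin{proof}
Let $Z\subset L^2_{p,q}(H)$ be the closed subspace of $\db$-closed forms. The orthogonal complement of $G(H)$ in $L^2_{p,q-1}(H)\oplus Z$ consists of the vectors $(-\beta,\alpha)$ with $(\alpha,\beta)$ an adjoint pair. For such pairs, the Cauchy--Schwarz inequality and Proposition \ref{prop:apriori} give
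\[
|\ip{\alpha}{f}_H|\le M^{1/2}\|\beta\|_H .
\]
So $\beta\mapsto\ip{\alpha}{f}_H$ is a well-defined linear functional of norm at most $M^{1/2}$. By the Hahn--Banach and Riesz theorems, it equals $\ip{\beta}{u}_H$ for some $u$ with $\|u\|_H^2\le M$. Then $(u,f)\in G(H)^{\perp\perp}=G(H)$.
\end{proof}

\begin{corollary}\label{cor:loc}
Let $X$ be weakly pseudoconvex and K\"ahler, let $(V,H)$ be as in \eqref{eq:VH}, and let $(p,q)$ be admissible. Every $\db$-closed $V$-valued $(p,q)$-form $f$ with $|f|^2_H\in L^1_{\loc}$ equals $\db u$ for some $u$ with $|u|_H^2\in L^1_{\loc}$.
\end{corollary}

\begin{proof}
Let $\omega_0$ be a K\"ahler metric and $\psi\ge1$ a smooth plurisubharmonic exhaustion. The metric
\[
\omega=\omega_0+\idd\psi^2=\omega_0+2\psi\,\idd\psi+2i\partial\psi\wedge\db\psi
\]
dominates both semi-positive forms $\idd\psi$ and $i\partial\psi\wedge\db\psi$. Hence it is adapted. Take $c$ from Proposition \ref{prop:lower}, and choose a smooth convex increasing function $\kappa$ that grows so fast that
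\[
\int_X(1+c^{-1})|f|_H^2e^{-\kappa\circ\psi}<\infty .
\]
By Lemma \ref{lem:alg}$(b)$ and $(c)$, the metric $He^{-\kappa\circ\psi}$ satisfies the same lower bound $c$. Apply Theorem \ref{thm:L2} to this metric.
\end{proof}

\section{An $L^2$-Dolbeault resolution}

For $(V,H)$ as in \eqref{eq:VH}, let $\mathscr{L}^{p,q}$ be the sheaf of measurable $V$-valued $(p,q)$-forms $u$ such that $|u|_H^2$ and $|\db u|^2_H$ are locally integrable. It does not depend on the choice of $\omega$ or $h_F$. It is a module over $C^\infty_X$, hence fine.

\begin{proposition}\label{prop:res}
For $0\le p\le n$, the complex $(\mathscr{L}^{p,\bullet},\db)$ is a resolution of $\Omega_X^p\otimes\mathscr{F}$.
\end{proposition}

\begin{proof}
A $\db$-closed $(p,0)$-current is holomorphic, so the kernel in degree $0$ is $\Omega_X^p\otimes\mathscr{F}$.

For exactness in positive degrees, work on a small coordinate ball and choose holomorphic frames of $\Omega_X^p\otimes F$ and $K_X$. They identify the complex with a finite direct sum of copies of the complex for $p=n$ and $F$ the trivial line bundle. The ball is weakly pseudoconvex and K\"ahler, and $e^{-|z|^2}$ is a $1$-positive metric on the trivial line bundle. So Corollary \ref{cor:loc}, in case $(c)$ with $k=1$, applies to every $(n,q)$ with $1\le q\le n$.
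\end{proof}

\section{Proofs of the vanishing theorems}

\begin{proof}[Proof of Theorems \ref{thm:nq} and \ref{thm:pn}]
By Proposition \ref{prop:res} and the fineness of the sheaves $\mathscr{L}^{p,q}$,
\[
H^q(X,\Omega_X^p\otimes\mathscr{F})\cong H^q\bigl(\Gamma(X,\mathscr{L}^{p,\bullet})\bigr).
\]
The right side is zero if $p>n$ or $q>n$. In all the remaining cases of the two theorems the bidegree is admissible, and the right side vanishes by Corollary \ref{cor:loc}.
\end{proof}

\end{document}
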